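\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Nb}{\overline{\mathcal N}}
\newcommand{\St}{\mathfrak M}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\bphi}{\overline\varphi}
\newcommand{\bpsi}{\overline\psi}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Variation of compactifications]{Variation of the Gieseker and
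Uhlenbeck Compactifications by Multiplication of Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Li that the rational maps
between Gieseker compactifications at a wall descend to morphisms between
Uhlenbeck compactifications. The morphisms are written in homogeneous
coordinates, as products of sections of two determinant line bundles. No
continuity argument or normality hypothesis is needed. Two assertions about
the Gieseker maps in the 1994 preprint are false as stated; we give a
counterexample and determine the images and fibers exactly.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface, polarized by a divisor $H$.
The moduli space $\M^\mu_H$ of slope stable rank two bundles with given Chern
classes has two standard compactifications. One is Gieseker's space $\M_H$ of
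semistable sheaves \cite{Gi}. The other is the Uhlenbeck space $\Nb_H$, which
J.~Li \cite{Li} realized as the image of a morphism $\gamma_H$ from $\M_H$ to
a projective space (see also Le Potier \cite{LP}). Their dependence on $H$ is
governed by the walls and chambers studied by Qin \cite{Q}.

Hu and W.-P.~Li \cite{HuLi} compared these spaces across a wall. Take $H$ and
$H'$ in adjacent chambers and $H_0$ in the common face. For $p_g=q=0$ and
$c_1=0$, their main result is a commutative diagram
\begin{equation}\label{e:diagram}
\begin{array}{ccccc}
\M_H&\overset{\varphi}{\dashrightarrow}&\M_{H_0}&
 \overset{\psi}{\dashleftarrow}&\M_{H'}\\[2pt]
\big\downarrow{\scriptstyle\gamma_H}&&\big\downarrow{\scriptstyle\gamma_{H_0}}&&
 \big\downarrow{\scriptstyle\gamma_{H'}}\\[2pt]
\Nb_H&\overset{\bphi}{\longrightarrow}&\Nb_{H_0}&
 \overset{\bpsi}{\longleftarrow}&\Nb_{H'}
\end{array}
\end{equation}
whose lower arrows are algebraic and defined everywhere, together with a
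description of the fibers. We prove this in Theorems \ref{t:G} and \ref{t:U}.

The difficulty is to show that $\bphi$ is a morphism. Slope semistability for
$H$ implies slope semistability for $H_0$, but this is not enough, because the
Uhlenbeck space does not in general corepresent the moduli functor (see
\cite{PT}). Hu and Li assume that the Gieseker spaces are normal. They define
$\bphi$ on points, check that it is well defined, prove that it is continuous
in the analytic topology, and pass from continuity to algebraicity. The last
step needs $\Nb_H$ to be weakly normal, as the function $y/x$ on the curve
$y^2=x^3$ shows.

We replace these steps by a formula. The Uhlenbeck space of a polarization $A$
is embedded by sections of a power of a determinant line bundle $\LL(A)$, and
$\LL(A)$ is additive in $A$. Since a chamber is open, $mH=H_0+H_1$ for some
$m>0$ and some $H_1$ in the chamber of $H$. If $s_i$ and $t_j$ are homogeneous
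coordinates for $H_0$ and $H_1$, the products $s_it_j$ lie in the homogeneous
coordinate ring for $H$, and
\[
\bphi=(s_0t_j:s_1t_j:\cdots:s_at_j).
\]
This is Proposition \ref{p:main}. It holds on every surface, for every
determinant and every $c_2$. It does not even use the description of the
points of the Uhlenbeck space, which enters only when we compute images and
fibers.

Two assertions of \cite[Theorem 5.1]{HuLi} have to be corrected. The images of
$\varphi$ and $\psi$ need not cover $\M_{H_0}$, and the projective spaces of
extensions appearing there need not lie entirely in $\M_H$ or $\M_{H'}$
(Example \ref{x:counter}). We determine exactly what is missing in both cases.
For $p_g=0$ and trivial determinant, the covering statement does hold for the
closures of the images, and also for $\bphi$ and $\bpsi$. All our references
to \cite{HuLi} are to the preprint of September 1994; we have not compared it
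with the journal version.

Sections \ref{s:walls}--\ref{s:G} use known ideas. In particular Lemma
\ref{l:ext} is due to G\"ottsche \cite{Go} and Friedman--Qin
\cite[Lemma 2.2]{FQ}, following \cite{Q}. The passage from $\M_H$ to
$\M_{H'}$ is factored into flips in \cite{EG,FQ,MW}. The principle behind our
formula is also familiar, for instance from \cite{HK}: the model given by an
interior class of a cone of semiample divisors maps to the model given by a
boundary class. The closest work we know is Yoshioka's \cite[\S5]{Y}. He uses
the linear map from numerical classes to divisors on the moduli space, and he
places the Hu--Li morphisms between normal Uhlenbeck spaces within Bridgeland
wall-crossing. For these morphisms he refers to \cite{HuLi} and to his
Remark~5.5. We have not been able to consult that remark, and we claim no
priority for relating the morphisms to determinant bundles. Tajakka \cite{T}
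maps the Uhlenbeck space bijectively to a good moduli space of Bridgeland
semistable objects. That space has a universal property, but he leaves open
whether the bijection is an isomorphism. Our argument works on the Uhlenbeck
scheme itself and needs no Bridgeland stability.

\section{Background on stability}

Fix $c_1$ and $c_2$, and put $c=4c_2-c_1^2$. The letter $V$ always denotes a
torsion-free sheaf of rank two with these Chern classes. Until \S\ref{s:GU}
it does not matter whether the determinant is fixed too. A saturated rank one
subsheaf $L\subset V$ gives an exact sequence
\begin{equation}\label{e:seq}
0\to L\to V\to L'\to0
\end{equation}
with $L'$ torsion-free. Set
\[
\tau(L)=c_1(L)-c_1(L')\in\Num(X),\qquad \delta(L)=\chi(L)-\chi(L').
\]
Any other saturated rank one subsheaf $M\subset V$ injects into $L'$. If
$D\ge0$ is the divisor along which $M\to L'$ vanishes, then
\begin{equation}\label{e:other}
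\tau(M)=-\tau(L)-2D.
\end{equation}

\begin{defn}
Let $A$ be ample. The sheaf $V$ is \emph{$\mu_A$-semistable} if
$\tau(L)\cdot A\le0$ for all $L$. It is \emph{$A$-semistable} if
$(\tau(L)\cdot A,\delta(L))\le(0,0)$ lexicographically for all $L$. Strict
inequalities define the two notions of stability. It is \emph{universally
semistable} if it is $A$-semistable for all $A$.
\end{defn}

For fixed $A$ the four conditions are open in flat families. If $V$ is
$A$-semistable and $\tau(L)\cdot A=\delta(L)=0$, put $\gr V=L\oplus L'$; if
$V$ is $A$-stable, put $\gr V=V$. By \cite{Gi} (see \cite[\S4.3]{HL}),
families of $A$-semistable sheaves are corepresented by a projective scheme
$\M_A$. It is a good quotient of a subscheme $\mathcal Q_A^{ss}$ of a Quot
scheme, and its points are the sheaves $\gr V$. The $\mu_A$-stable bundles
form the open subscheme $\M_A^\mu$.

\section{Walls, chambers and signs}\label{s:walls}

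A \emph{wall} is a nonempty intersection of the open ample cone with a
hyperplane $\tau^\perp$, where $\tau\in c_1+2\Num(X)$ and $-c\le\tau^2<0$.
The walls are locally finite \cite{Q}, so the components of their complement,
the \emph{chambers}, are open convex cones. We fix two chambers $C,C'$ with a
common open face $F$, and ample divisors $H\in C$, $H'\in C'$, $H_0\in F$.
Thus $C\cup F\cup C'$ is a neighborhood of $H_0$.

\begin{lem}\label{l:sign}
For a sequence \eqref{e:seq}, the class $\tau=\tau(L)$ is of one of three
types:
\begin{itemize}
\item[(a)] $\tau=0$;
\item[(b)] $\tau\cdot H_0\ne0$, and $\tau$ has that same sign on $C$ and $C'$;
\item[(c)] $\tau\cdot H_0=0$, and $\tau$ is positive on one of $C,C'$ and
negative on the other.
\end{itemize}
\end{lem}

\begin{proof}
From $c_2\ge c_1(L)\cdot c_1(L')=(c_1^2-\tau^2)/4$ we get $\tau^2\ge-c$.
Suppose $\tau\neq0$. If $\tau$ vanishes on an ample class, then $\tau^2<0$ by
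the Hodge index theorem, so $\tau$ defines a wall. Hence $\tau$ has a constant
nonzero sign on each chamber. Near $H_0$ it takes one sign if
$\tau\cdot H_0\ne0$, and both signs otherwise.
\end{proof}

In case (c) we call $(L,L')$ a \emph{wall pair} and $V$ a \emph{wall sheaf}.

\begin{cor}\label{c:sign}
\leavevmode
\begin{itemize}
\item[(i)] All $A\in C$ define the same $\mu_A$-semistable sheaves, and these
are $\mu_{H_0}$-semistable.
\item[(ii)] If $V$ is not a wall sheaf, then each of the four stability
conditions on $V$, and the set of $L$ with $\tau(L)\cdot A=0$, is the same for
$A=H,H_0,H'$.
\item[(iii)] An $H_0$-semistable sheaf is not a wall sheaf if and only if it
is $\mu_{H_0}$-stable or universally semistable.
\end{itemize}
\end{cor}

\begin{proof}
The lemma gives (i), (ii) and the ``if'' part of (iii). Conversely, suppose
that $V$ is $H_0$-semistable, but neither a wall sheaf nor
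$\mu_{H_0}$-stable. Then $\tau(L)=0$ for some $L$. By \eqref{e:other}, the
sign of every $\tau(M)\cdot A$ is independent of $A$.
\end{proof}

\section{Stability of wall sheaves for different polarizations}

Call a sequence \eqref{e:seq} of type (c) \emph{essential} if it does not
split on the complement of any finite subset of $X$. A retraction $V\to L$
defined off a finite set extends to a map $V\to L^{**}$. So the inessential
classes form the subspace
\[
K=\ker\bigl(\Ext^1(L',L)\to\Ext^1(L',L^{**})\bigr)\cong\Hom(L',L^{**}/L).
\]
Here we used $\Hom(L',L^{**})=0$, which holds because a nonzero class
orthogonal to $H_0$ is not effective. In particular $K=0$ exactly when $L$ is
locally free. With $\PP$ denoting the space of lines, put
\[
P(L',L)=\PP\Ext^1(L',L)\smallsetminus\PP K .
\]

\begin{lem}\label{l:ext}
Let \eqref{e:seq} be of type {\rm(c)}. Then $V$ is $\mu_{H_0}$-semistable, and
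every saturated $M\subset V$ with $\tau(M)\cdot H_0=0$ is of type {\rm(c)}.
\begin{itemize}
\item[(i)] If the sequence is inessential, then $V$ is slope unstable for both
$H$ and $H'$.
\item[(ii)] If it is essential, then $V$ determines $L$, $L'$ and the point of
$P(L',L)$. The sheaf $V$ is slope stable for whichever of $H,H'$ is negative
on $\tau(L)$, and slope unstable for the other. It is $H_0$-stable, strictly
$H_0$-semistable or $H_0$-unstable according as $\delta(L)$ is negative, zero
or positive.
\end{itemize}
\end{lem}

\begin{proof}
Let $M\ne L$. By \eqref{e:other}, either $\tau(M)\cdot H_0<0$, or $D=0$ and
$\tau(M)=-\tau(L)$. This proves the first assertions. A subsheaf with $D=0$ is
the same thing as a splitting off a finite set. If there is one, then it
destabilizes $V$ on one side of the wall and $L$ does so on the other. If
there is none, then every $M\neq L$ has $\tau(M)$ negative on $H_0$, hence on
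$H$ and $H'$ by Lemma \ref{l:sign}. So $L$ is determined by $V$, and it alone
decides stability. The extension class is determined up to a scalar because
$L$ and $L'$ are simple.
\end{proof}

\section{The rational maps between Gieseker compactifications}\label{s:G}

\begin{thm}\label{t:G}
The $H_0$-semistable sheaves form open subsets of $\M_H$ and $\M_{H'}$, on
which $V\mapsto V$ defines morphisms $\varphi$ and $\psi$ to $\M_{H_0}$.
\begin{itemize}
\item[(i)] Both maps are isomorphisms over $\M^\mu_{H_0}$.
\item[(ii)] The point of a $\mu_{H_0}$-stable or universally semistable sheaf
has exactly one preimage under each map. Any $H_0$-stable point has at most
one.
\item[(iii)] Let $(L,L')$ run through the wall pairs with $\tau(L)\cdot H<0$.
The wall sheaves in $\M_H$ form the disjoint union of the sets $P(L',L)$, and
those in $\M_{H'}$ the disjoint union of the sets $P(L,L')$.
\begin{itemize}
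\item[(1)] If $\chi(L)<\chi(L')$, then $\varphi$ is defined and injective on
$P(L',L)$, and $\psi$ is defined nowhere on $P(L,L')$.
\item[(2)] If $\chi(L)>\chi(L')$, then $\psi$ is defined and injective on
$P(L,L')$, and $\varphi$ is defined nowhere on $P(L',L)$.
\item[(3)] If $\chi(L)=\chi(L')$, then $\varphi^{-1}(L\oplus L')=P(L',L)$ and
$\psi^{-1}(L\oplus L')=P(L,L')$.
\end{itemize}
\item[(iv)] The complement of $\im\varphi\cup\im\psi$ consists of the
$H_0$-stable wall sheaves with an inessential sequence, and of the points
$L\oplus L'$ in {\rm(3)} with $P(L',L)=P(L,L')=\emptyset$.
\item[(v)] Suppose that $-\tau(L)^2>2\chi(\OO_X)$ for all wall pairs, as is
the case when $p_g=0$ and $c_1=0$. Then $\im\varphi\cup\im\psi$ is dense in
$\M_{H_0}$.
\end{itemize}
\end{thm}

\begin{proof}
An $H$-semistable sheaf that is $H_0$-unstable is a wall sheaf by Corollary
\ref{c:sign}, and so is $H$-stable by Lemma \ref{l:ext}. Such sheaves
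therefore form a closed union of fibers of $\mathcal Q_H^{ss}\to\M_H$. The
complement has an open subset of $\M_H$ as its good quotient, and its
classifying morphism to $\M_{H_0}$ descends to give $\varphi$. The same
applies to $\psi$.

By the first assertion of Lemma \ref{l:ext}, $\gr V$ determines whether an
$H_0$-semistable $V$ is a wall sheaf. Corollary \ref{c:sign} then gives (ii),
since a stable point represents only one sheaf. The preimages of
$\M^\mu_{H_0}$ are coarse moduli spaces of $\mu_{H_0}$-stable bundles, which
gives (i). Parts (iii) and (iv) restate Lemma \ref{l:ext}.

For (v), a point as in (iv) is represented by the kernel $V$ of a surjection
$N\oplus N'\to T$, where $N=L^{**}$, $N'=L'^{**}$ and $T$ has finite length.
By Riemann--Roch,
\[
\chi(N\otimes N'^{-1})+\chi(N'\otimes N^{-1})=\tau(L)^2+2\chi(\OO_X)<0 .
\]
So, after exchanging $N$ and $N'$ if necessary, there is a nonzero
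$e\in\Ext^1(N',N)$. The family of extensions $E_t$ with class $te$,
$t\in\mathbb A^1$, splits over an affine neighborhood of the support of $T$.
Hence the surjection extends to $E_t\to T$, and the kernels $V_t$ form a flat
family with $V_0=V$. For general $t$ the sheaf $V_t$ is $H_0$-semistable and
has an essential sequence, so it lies in $\im\varphi\cup\im\psi$.
\end{proof}

Theorem 5.1 of \cite{HuLi} has the whole projective spaces of extensions in
(iii), and it asserts that the complement in (iv) is empty. The following
example refutes both statements.

\begin{ex}\label{x:counter}
Take $X=\PP^1\times\PP^1$, $H_0=\OO(1,1)$ and $N=\OO(1,-1)$, so that
$\chi(N^{\pm1})=0$. Let $Z$ consist of $n\ge1$ points, and let $V$ be the
kernel of a map $N\oplus N^{-1}\to\OO_Z$ that is surjective on each summand.
Then $c_1=0$ and $c_2=n+2$, and $H_0$ spans a face. The only saturated
subsheaves with $\tau\cdot H_0\ge0$ are $N^{\pm1}\otimes I_Z$, and both have
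$\delta=-n$. So $V$ is $H_0$-stable, and in particular
\[
0\to N\otimes I_Z\to V\to N^{-1}\to0
\]
does not split. But one of these two subsheaves destabilizes $V$ for $H$, and
the other does so for $H'$. The step that fails in \cite{HuLi} is the one
recalled in Remark 4.3 there: a sequence need not split when its double dual
does.
\end{ex}

\section{From the Gieseker space to the Uhlenbeck space}\label{s:GU}

From now on we fix a line bundle $\Lambda$ and require $\det V\cong\Lambda$.
Let $\St$ be the stack of such sheaves and $\mathcal V$ the universal sheaf on
$\St\times X$. Thus $\det\mathcal V\cong B\boxtimes\Lambda$ for a line bundle
$B$ on $\St$. The $\mu_A$-semistable sheaves form an open substack
$\St_A=[\mathcal Q_A^\mu/GL_n]$, where $\mathcal Q_A^\mu$ is locally closed in
a Quot scheme. Sections on $\St_A$ are invariant sections on
$\mathcal Q_A^\mu$; we use stacks only to avoid comparing Quot schemes.

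Let $p_1,p_2$ be the projections of $\St\times X$. The determinant of
cohomology is the homomorphism
\[
\lambda\colon K(X)\to\Pic\St,\qquad
\lambda(u)=\det Rp_{1*}(\mathcal V\otimes^{\mathbf L}p_2^*u).
\]
Fix $x\in X$. For a divisor $D$ put
\[
h_D=1-[\OO_X(-D)],\qquad u_D=-2h_D+\chi([V]\cdot h_D)[\OO_x],\qquad
\LL(D)=\lambda(u_D).
\]

We quote the construction of the Uhlenbeck space for a single polarization. It
is due to Le Potier \cite{LP} and J.~Li \cite{Li}, and it is also the starting
point of \cite[\S\S6--7]{HuLi}. We use the form given in \cite[\S8.2]{HL},
where $U_A$ is called $M^{\mu ss}$. Write $\langle T\rangle$ for the
zero-cycle of a sheaf or subscheme $T$ of finite length.

\begin{thm}\label{t:Li}
Let $A$ be ample and let $k>0$ be sufficiently divisible.
\begin{itemize}
\item[(i)] The line bundle $\LL(A)^k$ is globally generated on $\St_A$. The
ring
\[
S_A=\bigoplus_{d\ge0}\Gamma\bigl(\St_A,\LL(A)^{kd}\bigr)
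\]
is finitely generated and generated in degree one. The scheme $U_A=\Proj S_A$
is projective, and the natural morphism $\pi_A\colon\St_A\to U_A$ is
surjective.
\item[(ii)] For $V$ in $\St_A$, put $G=V$ if $V$ is $\mu_A$-stable, and
otherwise $G=L\oplus L'$ for any sequence \eqref{e:seq} with
$\tau(L)\cdot A=0$. Then the point $\pi_A(V)$ and the pair
$(G^{**},\langle G^{**}/G\rangle)$ determine each other.
\end{itemize}
\end{thm}

In (i), the image of $\pi_A$ is dense by construction and closed by Langton's
theorem \cite[Proposition 8.2.5]{HL}. Part (ii) is
\cite[Theorem 8.2.11]{HL}, and we use it to write points of $U_A$ as pairs
$(E,z)$. Since $\St_A$ is of finite type, the functions on the nonvanishing
locus of a homogeneous $s\in S_A$ are the elements of degree zero in
$S_A[s^{-1}]$. Hence
\begin{equation}\label{e:push}
\OO_{U_A}=\pi_{A*}\OO_{\St_A}.
\end{equation}

The morphism $\pi_A$ induces $\gamma_A\colon\M_A\to U_A$. Following
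\cite[Remark 6.2]{HuLi}, we put $\Nb_A=\gamma_A(\M_A)$, with its reduced
structure. For $\Lambda=\OO_X$, J.~Li identifies the closure of
$\gamma_A(\M_A^\mu)$ with the gauge-theoretic compactification. This closure
is $\Nb_A$ when $\M_A^\mu$ is dense in $\M_A$; see also Remark \ref{r:closure}.

Call $(N\oplus N',z)\in U_{H_0}$ a \emph{wall point} if the line bundles $N$
and $N'$ are not numerically equivalent. Let $\Sigma$ be the set of wall
points. By Lemma \ref{l:ext}, $\pi_{H_0}(V)\in\Sigma$ if and only if $V$ is a
wall sheaf.

\begin{prop}\label{p:onto}
Suppose that $p_g=0$ and $\Lambda=\OO_X$.
\begin{itemize}
\item[(i)] We have $\Sigma\subset\gamma_{H_0}(\im\varphi\cup\im\psi)$.
\item[(ii)] If $c_2\ge2$, then $\gamma_A$ is surjective for $A=H,H_0,H'$.
\end{itemize}
\end{prop}

\begin{proof}
Given a point $(E,z)$, choose a subscheme $Z$ with $\langle Z\rangle=z$ and
$\OO_Z\cong\mathbb C[t]/(f)$.

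(i) Let $E=N\oplus N^{-1}$, with the summands named so that $N\cdot K_X\ge0$.
As $N\cdot N<0$, we have
$\chi(N^{\otimes2})=2N\cdot N-N\cdot K_X+\chi(\OO_X)<0$. So there is a nonsplit
extension $0\to N\to E'\to N^{-1}\to0$. It splits over $Z$, which gives a
surjection $E'\to N|_Z$. The kernel $V$ is an essential extension of $N^{-1}$
by $N\otimes I_Z$, with $\delta=-N\cdot K_X-\deg z\le0$. By Lemma \ref{l:ext},
$V$ lies in $\im\varphi\cup\im\psi$, and $\gamma_{H_0}(V)=(E,z)$.

(ii) If $E$ is $\mu_A$-stable, take the kernel of a surjection $E\to\OO_Z$. By
(i) and Lemma \ref{l:sign}, only the case $E=N\oplus N^{-1}$ with $N$
numerically trivial remains. Then $\deg z=c_2$. Trivialize both summands on
$Z$, in the same way if they are isomorphic, and let $V$ be the kernel of
$(1,t)\colon E\to\OO_Z$. Let $M\subset V$ be saturated with
$\tau(M)\cdot A\ge0$. Each component of $M^{**}\to N\oplus N^{-1}$ is zero or
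an isomorphism. So $\tau(M)=0$, and $M^{**}/M$ is an ideal
$(a+bt)\subset\OO_Z$ with $(a,b)\ne(0,0)$. Its length is at least $c_2-1$, so
$\delta(M)\le c_2-2(c_2-1)\le0$. Thus $V$ is $A$-semistable, and
$\gamma_A(V)=(E,z)$.
\end{proof}

\section{The regular morphisms between Uhlenbeck compactifications}

Until Theorem \ref{t:U}, the data $X$, $\Lambda$ and $c_2$ are arbitrary. We
begin with a standard property of determinant bundles.

\begin{lem}\label{l:add}
For all divisors $D$ and $D'$ we have $\LL(D+D')\cong\LL(D)\otimes\LL(D')$.
\end{lem}

\begin{proof}
The class $h_D+h_{D'}-h_{D+D'}=h_Dh_{D'}$ has rank zero and trivial
determinant, so it is a combination $\sum n_i[\OO_{y_i}]$ of point classes.
Therefore
\[
u_D+u_{D'}-u_{D+D'}=2\sum n_i\bigl([\OO_x]-[\OO_{y_i}]\bigr).
\]
This is killed by $\lambda$, because
$\lambda([\OO_y])\cong(\det\mathcal V)|_{\St\times\{y\}}\cong B$ for every $y$.
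\end{proof}

\begin{prop}\label{p:main}
There is a unique morphism $\bphi\colon U_H\to U_{H_0}$ such that
$\bphi\circ\pi_H=\pi_{H_0}$ on $\St_H$.
\end{prop}

\begin{proof}
Since $C$ is an open cone, $H_1=mH-H_0$ lies in $C$ for some integer $m>0$.
By Corollary \ref{c:sign}(i) and Lemma \ref{l:add},
\[
\St_{H_1}=\St_H\subset\St_{H_0},\qquad
\LL(H_0)\otimes\LL(H_1)\cong\LL(H)^m .
\]
Choose $k$ so that Theorem \ref{t:Li}(i) holds for $H$, $H_0$ and $H_1$. Let
$s_0,\dots,s_a$ and $t_0,\dots,t_b$ be bases of the degree one parts of
$S_{H_0}$ and $S_{H_1}$. Then $U_{H_0}\subset\PP^a$ is cut out by the
homogeneous relations among the $s_i$.

The products $s_it_j$, formed on $\St_H$, are elements of degree $m$ of $S_H$.
They have no common zero on $\St_H$, since neither the $s_i$ nor the $t_j$
have one. As $\pi_H$ is surjective, they have no common zero on $U_H$. So the
maps
\[
(s_0t_j:\cdots:s_at_j),\qquad j=0,\dots,b,
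\]
are defined on open sets that cover $U_H$. They agree on overlaps, because
$(s_it_j)(s_{i'}t_{j'})=(s_{i'}t_j)(s_it_{j'})$ in $S_H$. Thus they define a
morphism $\bphi\colon U_H\to\PP^a$. It factors through $U_{H_0}$, because a
homogeneous relation $R(s_0,\dots,s_a)=0$ gives
\[
R(s_0t_j,\dots,s_at_j)=t_j^{\deg R}R(s_0,\dots,s_a)=0 .
\]
On $\St_H$ we may cancel $t_j$ wherever it is nonzero, so
$\bphi\circ\pi_H=(s_0:\cdots:s_a)=\pi_{H_0}$. Uniqueness follows from the
surjectivity of $\pi_H$ and \eqref{e:push}.
\end{proof}

\begin{prop}\label{p:fib}
\leavevmode
\begin{itemize}
\item[(i)] The set $\Sigma$ is closed. Over its complement $\bphi$ is an
isomorphism, given by $(E,z)\mapsto(E,z)$.
\item[(ii)] Let $(N\oplus N',z)\in\Sigma$, with $N\cdot H<N'\cdot H$. Its
fiber consists of the points $(E,z-\langle Y\rangle)$, where
$\langle Y\rangle\le z$ and $E$ is a bundle in a nonsplit extension
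\begin{equation}\label{e:fib}
0\to N\to E\to N'\otimes I_Y\to0 .
\end{equation}
These points are represented by $\mu_H$-stable sheaves.
\end{itemize}
\end{prop}

\begin{proof}
(i) Since $H_0^\perp$ is negative definite, only finitely many numerical
classes of $N$ occur in wall points. So $\Sigma$ is a finite union of images
of projective schemes. Each of these is the product of a component of $\Pic X$
and a Hilbert scheme of points, carrying the family
$(N\otimes I_Z)\oplus(\Lambda\otimes N^{-1})$.

The stack $\pi_{H_0}^{-1}(U_{H_0}\smallsetminus\Sigma)$ contains no wall
sheaves. By Corollary \ref{c:sign}(ii) it lies in $\St_H$, and each of its
sheaves gives the same pair for $H$ and for $H_0$. Hence the proper morphism
$\bphi$ is bijective over $U_{H_0}\smallsetminus\Sigma$, and so it is a
homeomorphism there. By \eqref{e:push} it also identifies the structure
sheaves.

(ii) Let $V\subset E$ have finite colength, with $E$ as in \eqref{e:fib}.
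Taking $L=V\cap N$ and adding lengths at each point gives
\[
\pi_{H_0}(V)=\bigl(N\oplus N',\ \langle Y\rangle+\langle E/V\rangle\bigr).
\]
As $N$ is locally free, the sequence of $V$ is essential if and only if
\eqref{e:fib} does not split. In that case $V$ is $\mu_H$-stable by Lemma
\ref{l:ext}, and $\pi_H(V)=(E,\langle E/V\rangle)$. Choosing $V$ with
$\langle E/V\rangle=z-\langle Y\rangle$ shows that the listed points lie in
the fiber. Conversely, by Lemma \ref{l:ext}, a sheaf $V$ in $\St_H$ over the
given point has an essential sequence with $L^{**}=N$ and $L'^{**}=N'$. So it
arises in this way from $E=V^{**}$.
\end{proof}

Exchanging $C$ and $C'$ gives $\bpsi\colon U_{H'}\to U_{H_0}$, with the same
properties. We now specialize to the setting of Hu and Li. For $j>0$, let
$\N_A(j)$ be the set of $\mu_A$-stable rank two bundles with trivial
determinant and second Chern class $j$. Let $\N_A(0)$ be the set of
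$\mu_A$-polystable ones with second Chern class zero.

\begin{thm}\label{t:U}
Suppose that $p_g=0$ and $\Lambda=\OO_X$.
\begin{itemize}
\item[(i)] The maps $\bphi$ and $\bpsi$ restrict to morphisms
$\Nb_H\to\Nb_{H_0}\leftarrow\Nb_{H'}$, and the diagram \eqref{e:diagram} of
reduced schemes commutes.
\item[(ii)] Both are isomorphisms over the Zariski open set
$\Nb_{H_0}\smallsetminus\Sigma$. For $c_2\ge2$ this set is
$\coprod_{j=0}^{c_2}\N_{H_0}(j)\times\Sym^{c_2-j}X$.
\item[(iii)] The fibers over $(N\oplus N^{-1},z)\in\Sigma$ are those of
Proposition \ref{p:fib}{\rm(ii)}. If $j=-N\cdot N$, they lie in
$\coprod_{j'\ge j}\N_A(j')\times\Sym^{c_2-j'}X$, where $A=H$ for $\bphi$ and
$A=H'$ for $\bpsi$.
\item[(iv)] We have $\bphi(\Nb_H)\cup\bpsi(\Nb_{H'})=\Nb_{H_0}$.
\end{itemize}
\end{thm}

\begin{proof}
By Corollary \ref{c:sign}(ii), the isomorphism of Proposition \ref{p:fib}(i)
carries $\Nb_H\smallsetminus\bphi^{-1}(\Sigma)$ onto
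$\Nb_{H_0}\smallsetminus\Sigma$. By Proposition \ref{p:onto}(i),
$\Sigma\subset\Nb_{H_0}$. Hence $\bphi(\Nb_H)\subset\Nb_{H_0}$. On the domain
of $\varphi$, both $\bphi\circ\gamma_H$ and $\gamma_{H_0}\circ\varphi$ are
induced by $\pi_{H_0}$, so they agree. The same holds for $\bpsi$. This proves
(i) and the first sentence of (ii). The second sentence follows from
Proposition \ref{p:onto}(ii). Part (iii) follows from Proposition
\ref{p:fib}(ii), since $\mu_H$-stable sheaves lie in $\M_H$ and
$c_2(E)=j+\deg\langle Y\rangle$. Part (iv) follows from (i), (ii) and
Proposition \ref{p:onto}(i).
\end{proof}

\begin{rk}\label{r:closure}
One may prefer to work with the closures of the spaces of stable bundles.
Suppose that $\M^\mu_{H_0}$ is dense in $\M_H^\mu$, as in the continuity proof
of \cite[\S7]{HuLi}. Then the proper morphism $\bphi$ maps the closure of
$\gamma_H(\M^\mu_H)$ onto the closure of $\gamma_{H_0}(\M^\mu_{H_0})$, and it
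is an isomorphism over the complement of $\Sigma$. This needs no hypothesis on
$p_g$ or $\Lambda$.
\end{rk}

\end{document}
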